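\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A spectral formula and universal two-sided bounds for the speed of fronts of the nonlinear diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal speed $c^*$ of monotonic fronts of $u_t=u_{xx}+f(u)$, with $f>0$ in $(0,1)$. The known variational principles for $c^*$ require a trial function, and do not say in advance how accurate the resulting bound will be. We show that $[-c^*,c^*]$ is the support of a probability measure whose moments are explicit iterated integrals of $f$. This gives a formula for $c^*$, and a necessary and sufficient condition for linear speed selection, with no trial function. The first $n$ integrals give a number $\rho_n$ such that $\rho_n\le c^*\le\kappa_n\rho_n$, where $\kappa_n=1+O(n^{-2}\log^2n)$ is explicit and independent of $f$. We also construct trial functions for the bound of Benguria and Depassier, $n$ of which locate $c^*$ within a factor $1+O(n2^{-n})$, again for every $f$.
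\end{abstract}

\maketitle

\section{Introduction}

Flames, invading populations and many other systems leave an unstable state through a front that advances at constant speed. Sometimes this speed is fixed by the linearized dynamics ahead of the front, and sometimes it depends on the whole nonlinearity (see \cite{VS} for a review). The basic model for both situations is
\begin{equation}
u_t=u_{xx}+f(u). \label{pde}
\end{equation}
Throughout, $f\in C^1[0,1]$, $f(0)=f(1)=0$ and $f>0$ in $(0,1)$. By the work of Aronson and Weinberger \cite{AW}, there is a number $c^*>0$ such that monotonic fronts joining $1$ to $0$ exist exactly for the speeds $c\ge c^*$. Localized disturbances spread with speed $c^*$, and
\begin{equation}
c_L\equiv2\sqrt{f'(0)}\le c^*\le2\sqrt{\sup\,(f(u)/u)}. \label{aw}
\end{equation}
The speed is said to be linearly selected if $c^*=c_L$.

Berestycki and Nirenberg \cite{BN} proved that $c^{*2}\ge2\int_0^1f\,du$. Benguria and Depassier \cite{BD94} improved this to
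\begin{equation}
c^*\ge2\,\frac{\int_0^1\sqrt{fgh}\,du}{\int_0^1g\,du},\qquad g\ge0,\quad h=-g'\ge0. \label{bd}
\end{equation}
They later showed that equality is attained when $c^*>c_L$ \cite{BD96a}, and found a second variational principle \cite{BD96b}. In both principles the optimal $g$ is expressed through the unknown front. Other exact characterizations are the minimax formula of Hadeler and Rothe \cite{HR} and the integral equation of Gilding and Kersner \cite{GK}. Linear selection has been characterized by the sign of a functional on a function space \cite{LMN} and by the decay of the minimal front \cite{WXZ}, and an explicit sufficient condition for its failure was given recently in \cite{CFB}. Without trial functions one has the estimate
\begin{equation}
2\sup_{0<s\le1}\frac1s\int_0^s\frac{f(u)}u\,du\ \le\ c^{*2}\ \le\ 4\sup_{0<s\le1}\frac1s\int_0^s\frac{f(u)}u\,du. \label{known}
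\end{equation}
The left side follows from \cite{BD96b} with $g=1/u$ cut off at $s$, and the right side is proved by Marcelli and Papalini \cite{MP}. For polynomial $f$, Bramburger and Goluskin \cite{BG} compute very accurate bounds by semidefinite programming, but note that they have no proof that these can be made arbitrarily sharp.

Our aim is to remove the choice of a trial function and to control the error beforehand. We obtain an exact formula for $c^*$, Eq.~(\ref{spec}), and an explicit criterion for linear selection, Eq.~(\ref{crit}). We then derive a sequence of two-sided bounds, Eqs.~(\ref{main}) and (\ref{refined}), whose first member is (\ref{known}) and whose relative width tends to zero uniformly in $f$. Lastly we prove a converse of (\ref{bd}) with exponentially small error, Eq.~(\ref{alt}). We know of no earlier bounds for $c^*$ that reach any prescribed accuracy at an order independent of $f$.

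We use the phase plane. If $u(x-ct)$ is a decreasing front and $p=-u_x$ is regarded as a function of the level $s=u$, then
\begin{equation}
p'=c-\frac fp,\qquad p(0)=p(1)=0,\qquad p>0\ \text{ in }(0,1), \label{phase}
\end{equation}
and $c^*$ is the least $c$ for which (\ref{phase}) has a solution. Put $k(u)=f(u)/u$, which is continuous on $[0,1]$, and define the positive linear operator
\[
(K\varphi)(s)=\frac1s\int_0^sk(v)\varphi(v)\,dv .
\]
Integrating (\ref{phase}) from $0$ to $s$, we see that $Y=s/p$ satisfies $1/Y+KY=c$. Conversely, for any positive continuous function $Y$ on $(0,1)$,
\begin{equation}
\frac1Y+KY\le c\ \text{ in }(0,1)\qquad\Longrightarrow\qquad c^*\le c. \label{test}
\end{equation}

This comparison principle is known \cite{HR,GK,Mar}, and we recall its proof. The function $\psi=s(c-KY)$ satisfies $s/Y\le\psi\le cs$, and therefore $\psi'=c-kY\le c-f/\psi$. For $t\in(0,1)$ solve $p_t'=c-f/p_t$ backwards from $p_t(t)=\min\{\psi(t),1-t\}$. The solution stays positive on $(0,t]$, since $p_t'<0$ wherever $p_t<f/c$. It stays below $\psi$, since $(p_t-\psi)'\ge f\,(p_t-\psi)/(p_t\psi)$. The functions $p_t^2$, continued as constants on $[t,1]$, are thus uniformly Lipschitz. Along a sequence $t\to1$ they converge to some $y\ge0$ with $y'=2c\sqrt y-2f$ and $y(0)=y(1)=0$. An interior zero of $y$ would be a minimum with $y'<0$, which is impossible. So $\sqrt y$ solves (\ref{phase}), and (\ref{test}) follows.

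The idea is now to replace the speed by a complex variable $z$, and to solve
\begin{equation}
\frac1G=z-KG \label{dyson}
\end{equation}
in powers of $1/z$. The formal solution is $G(s,z)=\sum_{n\ge0}M_n(s)z^{-2n-1}$, with
\begin{equation}
M_0=1,\qquad M_{n+1}=\sum_{i+j=n}M_i\,KM_j . \label{rec}
\end{equation}
Thus $M_1=K1$ is the average appearing in (\ref{known}), and $M_2=M_1^2+KM_1$. Each $M_n$ is bounded, continuous and positive on $(0,1]$, and is a polynomial if $f$ is one. We write $m_{2n}=M_n$ and $m_{2n+1}=0$.

We shall use three classical facts \cite{Akh}. By the transform of a measure $\mu$ we mean $\int d\mu(x)/(z-x)$.
\begin{itemize}
\item[(a)] If all the matrices $(m_{i+j})_{i,j=0}^n$ are positive definite, the $m_j$ are the moments of a positive measure $\mu$ with infinite support.
\item[(b)] In that case the $n+1$ roots $c$ of $\det(c\,m_{i+j}-m_{i+j+1})_{i,j=0}^n$ are real and simple, and lie in the convex hull of the support. They carry a positive measure, the Gauss rule, with the same moments $m_0,\dots,m_{2n+1}$. The largest root increases strictly with $n$. It is the maximum of $\int xr^2d\mu/\int r^2d\mu$ over real polynomials $r\ne0$ of degree at most $n$.
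\item[(c)] A function that is analytic for $\operatorname{Im}z>0$, has negative imaginary part there, and is asymptotic to $1/z$, is the transform of a probability measure. A measure has no mass on an open interval across which its transform continues analytically with real values.
\end{itemize}

We first show that the $m_j(s)$ are moments. Let $G=\sum m_jz^{-j-1}$ and $W=\sum w_jz^{-j-1}$ be any real formal series with $1/G=z-\beta-W$, where $\beta$ is a constant. Then
\[
\frac{G(z')-G(z)}{z-z'}=G(z)G(z')\left[1+\frac{W(z')-W(z)}{z-z'}\right].
\]
Multiplied by $zz'$, this reads
\[
\sum_{i,j\ge0}\frac{m_{i+j}}{z^iz'^j}=zG(z)\;z'G(z')\left[1+\sum_{i,j\ge0}\frac{w_{i+j}}{z^{i+1}z'^{j+1}}\right].
\]
Multiplication by $zG(z)=1+O(1/z)$ acts on coefficients as a triangular matrix with unit diagonal. Hence
\begin{equation}
(m_{i+j})_{i,j=0}^{n+1}\quad\text{is congruent to}\quad1\oplus(w_{i+j})_{i,j=0}^{n}. \label{cong}
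\end{equation}
In our case $w_j=Km_j$. If $(m_{i+j}(s))_{i,j=0}^n$ is positive definite for every $s\in(0,1]$, then so is $(Km_{i+j}(s))_{i,j=0}^n$, because $k>0$ in $(0,1)$. By (\ref{cong}) and induction from $m_0=1$, these matrices are positive definite for all $n$. By (a), the $m_j(s)$ are the moments of a probability measure $\mu_s$.

To bound its support, take $c=c^*$ and $Y=s/p$ with $p$ the minimal front, so that $cY=1+Y\,KY$. By (\ref{rec}), the partial sums $G_N=\sum_{n\le N}M_nc^{-2n-1}$ satisfy
\[
G_0=1/c\le Y,\qquad c\,G_{N+1}\le1+G_N\,KG_N .
\]
Induction gives $G_N\le Y$, so that $M_n(s)\le Y(s)c^{2n+1}$ for all $n$ and all $s<1$. This forces $\mu_s$ to be supported in $[-c^*,c^*]$, whence $M_n(s)\le c^{*2n}$. By continuity the last inequality, and with it the bound on the support, holds also at $s=1$.

It follows that $\mu_s$ is determined by its moments and is symmetric. By polynomial approximation, $\int\varphi\,d\mu_s$ is continuous in $s$ for every continuous $\varphi$. We may therefore define the positive measure
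\[
\nu_s=\frac1s\int_0^sk(v)\,\mu_v\,dv .
\]
The transforms of $\mu_s$ and $\nu_s$ are $G$ and $KG$. By analytic continuation, $G\,(z-KG)=1$ for all $z\notin[-c^*,c^*]$.

The support of $\mu_1$ is in fact the whole interval. Suppose that $\mu_1(I)=0$ for some open interval $I\subset(0,c^*)$. Then $G(1,z)$ is analytic, real and strictly decreasing on $I$, and after shrinking $I$ it has no zero there. So $(KG)(1,z)=z-1/G(1,z)$ is analytic and real on $I$, and $\nu_1(I)=0$ by (c). Since $k>0$ in $(0,1)$ and $\mu_s$ depends continuously on $s$, we get $\mu_s(I)=0$ for every $s\in(0,1]$. Fix $c\in I$. The function $Y(s)=G(s,c)$ is real, bounded and continuous, and $Y(c-KY)=1$. It never vanishes, so it has one sign. It cannot be negative, since then $c-KY$ would be positive. Thus $Y>0$, and (\ref{test}) gives $c^*\le c$, a contradiction.

The ratios $M_{n+1}(1)/M_n(1)$ increase, by the Schwarz inequality, and so have the same limit as $M_n(1)^{1/n}$. We have proved the exact formula
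\begin{equation}
\operatorname{supp}\mu_1=[-c^*,c^*],\qquad c^{*2}=\lim_{n\to\infty}\frac{M_{n+1}(1)}{M_n(1)} . \label{spec}
\end{equation}

Now let
\[
D_n(c,s)=\det\big(c\,m_{i+j}(s)-m_{i+j+1}(s)\big)_{i,j=0}^n ,
\]
which involves only $M_1(s),\dots,M_n(s)$, and call $\rho_n(s)$ its largest root. By (b), (\ref{spec}) and polynomial approximation, $\rho_n(1)$ increases strictly to $c^*$. Hence $c^*\le c$ if and only if all the quadratic forms $\int(c-x)r^2d\mu_1$ are positive definite. Using Sylvester's criterion and $c^*\ge c_L$, we find that
\begin{equation}
\begin{split}
c^*=c_L\quad&\Longleftrightarrow\quad D_n(c_L,1)>0\ \text{ for all }n\ge0\\
&\Longleftrightarrow\quad M_n(1)\le\big(4f'(0)\big)^n\ \text{ for all }n\ge1 .
\end{split}\label{crit}
\end{equation}

Finitely many moments of a single measure give no upper bound on its support. Here, however, Eq.~(\ref{dyson}) couples the measures at different levels $s$, and this does produce one. Fix $n\ge1$ and set
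\[
\rho_n=\sup_{0<s\le1}\rho_n(s),
\]
so that $0<\rho_n\le c^*$. Let $\hat\mu_s$ be the Gauss rule of $\mu_s$ with $n+1$ nodes, and let $\hat G$ be its transform. By symmetry the nodes lie in $[-\rho_n,\rho_n]$. The rational function $\hat G$ has $n$ zeros, one between each two consecutive nodes, and $\hat G'<0$ at each of them. Also $\hat\mu_s$ has mean zero. Hence
\[
\hat W=z-1/\hat G
\]
is the transform of a positive measure $\hat\nu_s$ carried by these zeros. From $G-\hat G=O(z^{-2n-3})$ we get $KG-\hat W=O(z^{-2n-1})$. Thus $\nu_s$ and $\hat\nu_s$ have the same moments up to order $2n-1$.

Take $\tau>0$, $z=\rho_n\cosh\tau$ and $\delta=1/\cosh2n\tau$. Let $T_{2n}$ be the Chebyshev polynomial, for which $T_{2n}(\cosh\tau)=\cosh2n\tau$. Then
\[
q(x)=\frac{1-\delta\,T_{2n}(x/\rho_n)}{\sqrt{1-\delta^2}\;(z-x)}
\]
is a polynomial of degree $2n-1$, which does not depend on $s$. Since $|T_{2n}|\le1$ on $[-1,1]$, we have for $|x|\le\rho_n$
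\[
\frac1{\gamma\,(z-x)}\le q(x)\le\frac\gamma{z-x},\qquad\gamma=\sqrt{\frac{1+\delta}{1-\delta}}=\coth n\tau .
\]
The continuous function $Y(s)=\int q\,d\mu_s$ therefore satisfies
\[
Y=\int q\,d\hat\mu_s\ge\frac{\hat G(z)}\gamma>0,\qquad KY=\int q\,d\nu_s=\int q\,d\hat\nu_s\le\gamma\,\hat W(z).
\]
Consequently $1/Y+KY\le\gamma\,(1/\hat G+\hat W)=\gamma z$ for every $s$. Applying (\ref{test}) and optimizing in $\tau$ gives the main result of this paper: for every $f$ and every $n\ge1$,
\begin{equation}
\boxed{\ \rho_n\le c^*\le\kappa_n\,\rho_n,\qquad\kappa_n=\min_{\tau>0}\ \cosh\tau\,\coth n\tau .\ } \label{main}
\end{equation}

One finds $\kappa_1=2$ and $\kappa_2=\sqrt2$. For $n\ge2$ the choice $\tau=(\log n)/n$ gives
\[
\kappa_n\le\frac{n^2+1}{n^2-1}\,\cosh\frac{\log n}n=1+O\!\left(\frac{\log^2n}{n^2}\right).
\]
For instance $\kappa_{30}<1.01$. Since $\rho_1^2=\sup M_1$, the case $n=1$ contains the upper bound in (\ref{known}). Since $\rho_2(s)^2=M_2/M_1$, the case $n=2$ gives
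\begin{equation}
c^{*2}\le2\sup_s\frac{M_2}{M_1}=2\sup_s\left(M_1+\frac{KM_1}{K1}\right). \label{second}
\end{equation}
This is never worse than (\ref{known}), because $KM_1/K1$ is an average of $M_1$.

The lower bound can be sharpened at no extra cost by working with $G^2$. For large $|z|$ the function $p=s/G=s(z-KG)$ obeys $(p^2)'=2zp-2f$. Integrating this from $0$ to $s$, and writing $\zeta=z^2$, we find
\begin{equation}
\frac1{G^2}=\zeta-2M_1-\sum_{j\ge0}\frac{\eta_j}{\zeta^{j+1}},\qquad\eta_j(s)=\frac2{s^2}\int_0^s(s-v)\,k(v)\,M_{j+1}(v)\,dv . \label{square}
\end{equation}
The matrices $(\eta_{i+j})$ are positive definite, because $M_{i+j+1}(v)=\int x^{2i+1}x^{2j+1}d\mu_v$. Write
\[
G^2=\sum_{j\ge0}S_j\,\zeta^{-j-1},\qquad S_j=\sum_{i=0}^jM_iM_{j-i}.
\]
By (\ref{cong}), applied in the variable $\zeta$, the $S_j(s)$ are the moments of a probability measure $\sigma_s$. Its support is compact, since $S_j\le(j+1)c^{*2j}$. As $G$ is odd in $z$, its square is an analytic function of $\zeta$ off $[0,c^{*2}]$, real on the rest of the real axis. By (c), $\sigma_s$ is supported in $[0,c^{*2}]$. Hence the largest root $\lambda_n(s)$ of
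\[
\det\big(\lambda\,S_{i+j}(s)-S_{i+j+1}(s)\big)_{i,j=0}^{n-1}=0
\]
is at most $c^{*2}$.

To compare it with $\rho_{2n-1}(s)$, let $R(\zeta)$ be the transform of the Gauss rule of $\sigma_s$ with $n$ nodes. For $\operatorname{Im}z>0$ the number $R(z^2)$ is either nonreal or negative. It therefore has an analytic square root with negative imaginary part. This root is asymptotic to $1/z$, and continues analytically with real values to real $z$ with $z^2>\lambda_n(s)$. By (c) it is the transform of a probability measure supported where $x^2\le\lambda_n(s)$. Since $R$ reproduces $S_0,\dots,S_{2n-1}$, this measure has the moments $m_0(s),\dots,m_{4n-1}(s)$. The quotient in (b) then gives $\rho_{2n-1}(s)^2\le\lambda_n(s)$. With $\lambda_n=\sup_s\lambda_n(s)$ we conclude that
\begin{equation}
\rho_{2n-1}^2\le\lambda_n\le c^{*2}\le\kappa_{2n-1}^2\,\rho_{2n-1}^2 . \label{refined}
\end{equation}
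Since $\lambda_1(s)=2M_1(s)$, the case $n=1$ is exactly (\ref{known}), and so already improves on the bound of \cite{BN}. Each later $\lambda_n(s)$ is strictly larger. By (\ref{square}), $\lambda_2(s)$ is the larger root of
\begin{equation}
(\lambda-2M_1)(\lambda-\eta_1/\eta_0)=\eta_0 . \label{ltwo}
\end{equation}

If we allow quadratures that are not polynomial, the error can be made exponentially small by means of (\ref{bd}) itself. Fix a speed $c>0$ with $c\ge c_L$, and put $p_0=cs$. As long as $p_j>0$ in $(0,1)$, define
\begin{equation}
\begin{gathered}
g_j(s)=\exp\int_s^{1/2}\frac f{p_j^2}\,du,\qquad h_j=-g_j',\\
p_{j+1}(s)=\frac1{g_j(s)}\int_0^s\Big(c\,g_j-2\sqrt{fg_jh_j}\Big)\,du .
\end{gathered}\label{newton}
\end{equation}
Since $\sqrt{fg_jh_j}=fg_j/p_j$, this is Newton's method for the differential equation in (\ref{phase}):
\begin{equation}
p_{j+1}'=c-f\left(\frac2{p_j}-\frac{p_{j+1}}{p_j^2}\right). \label{lin}
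\end{equation}

We check that the integrals converge at $0$. Suppose $p_j/s\to\alpha>c/2$ as $s\to0$, which is true for $j=0$. With $k_0=f'(0)$ we have $\theta=k_0/\alpha^2<1$ and $sg_j'/g_j\to-\theta$. So $g_j$ is integrable at $0$, and $sg_j\to0$. By l'H\^opital's rule $p_{j+1}/s$ tends to $\tilde\alpha=(c-2k_0/\alpha)/(1-\theta)$, and
\[
(1-\theta)(2\tilde\alpha-c)=\frac c{\alpha^2}\left[\Big(\alpha-\frac{2k_0}c\Big)^2+k_0\Big(1-\frac{4k_0}{c^2}\Big)\right]>0 .
\]
Thus $\tilde\alpha>c/2$, and the induction continues.

Suppose first that $p_{j+1}(s)\le0$ at some $s\in(0,1)$. We repeat on $(0,s)$ the argument of \cite{BD94}. The minimal front $p$ satisfies $p(u)\le c^*u$, so there is no boundary term at $0$, and
\[
c^*\!\int_0^sg_j\,du=g_j(s)p(s)+\int_0^s\!\Big(h_jp+\frac{fg_j}p\Big)du>2\int_0^s\!\sqrt{fg_jh_j}\,du\ge c\int_0^sg_j\,du .
\]
In this case the trial function $g_j$, cut off at $s$, shows that $c^*>c$.

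Suppose instead that $p_1,\dots,p_n$ are all positive in $(0,1)$. Each $p_j$ satisfies $p_j'\ge c-f/p_j$. This is clear for $j=0$, and otherwise follows from (\ref{lin}) and the convexity of $1/p$. Hence $(g_jp_j)'\ge g_j(c-2f/p_j)=(g_jp_{j+1})'$, and so $p_{j+1}\le p_j$. Put $P_j=p_j/s$ and $\Delta_j=P_{j-1}-P_j\ge0$. We shall use twice the identity
\begin{equation}
\frac1y-\frac1x=\frac{x-y}{x^2}+\frac{(x-y)^2}{x^2y}. \label{id}
\end{equation}
Let $Y_0=0$ and, for $1\le j\le n$,
\[
Y_j=\frac1{P_{j-1}}+\frac{\Delta_j}{P_{j-1}^2}=\frac1{P_j}-\frac{\Delta_j^2}{P_{j-1}^2P_j}.
\]
Equation (\ref{lin}) says that $p_j'=c-kY_j$, so that $KY_j=c-P_j$ for $0\le j\le n$.

Let $b=b_n$ be the root in $(0,1)$ of
\[
b+b^{\,2^{n-1}}=1,
\]
and let $B_j=b^{\,2^{j-1}}$. Then $B_{j+1}=B_j^2$ and $B_n=1-b$. Define
\[
Y=\sum_{j=1}^nB_j\,(Y_j-Y_{j-1}),\qquad Q_j=c-\sum_{i=1}^jB_i\Delta_i .
\]
We have $P_j\le Q_j\le c$ and $c-KY=Q_n$, and the two expressions for $Y_j$ give
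\[
Y=\frac bc+\sum_{j=1}^n\frac{B_j\Delta_j}{P_{j-1}^2}+\sum_{j=1}^{n-1}\frac{(B_j\Delta_j)^2}{P_{j-1}^2P_j}.
\]
Replacing each $P_j$ in the denominators by $Q_j$ can only decrease the right side. Since $B_j\Delta_j=Q_{j-1}-Q_j$, the terms with $j<n$ then telescope, by (\ref{id}), to $1/Q_{n-1}-1/c$. Setting $\xi=B_n\Delta_n/Q_{n-1}$, which lies in $[0,1-b]$, we get
\[
Y\ge\frac{1+\xi}{Q_{n-1}}-\frac{1-b}c\ge\frac{b+\xi}{Q_{n-1}} .
\]
As $Q_n=(1-\xi)Q_{n-1}$, it follows that
\[
Y\,(c-KY)\ge(b+\xi)(1-\xi)=b+\xi\,(1-b-\xi)\ge b .
\]
So $Y/\sqrt b$ satisfies the hypothesis of (\ref{test}) with the speed $c/\sqrt b$.

We have arrived at a converse of (\ref{bd}). For every $f$, every $n\ge1$ and every positive $c\ge c_L$,
\begin{equation}
\boxed{\ \begin{aligned}
&\text{either}\quad c^*>2\,\frac{\int_0^s\sqrt{fg_jh_j}\,du}{\int_0^sg_j\,du}\ge c\quad\text{for some }j<n,\ s\in(0,1),\\
&\text{or}\quad p_1,\dots,p_n>0\ \text{ in }(0,1)\quad\text{and}\quad c^*\le c/\sqrt{b_n}.
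\end{aligned}\ } \label{alt}
\end{equation}
Here $1-b_n\le n2^{1-n}$. Indeed $\epsilon=1-b_n$ obeys $\epsilon\le\exp(-2^{n-1}\epsilon)$, so $\epsilon>n2^{1-n}$ would give the contradiction $\epsilon<e^{-n}<2^{1-n}$. In particular, when $f'(0)>0$, the speed is linearly selected if and only if the iteration with $c=c_L$ stays positive forever. If $c^*>(1+\varepsilon)c_L$, this is detected within $O(\log(1/\varepsilon))$ steps, whatever the function $f$.

Let us see what these results give for some particular reaction terms. For $k\equiv1$ the recursion (\ref{rec}) produces the Catalan numbers. These are the moments of the semicircle law on $[-2,2]$, for which the largest root of $D_n$ is $2\cos(\pi/(n+2))$. Now take admissible functions $f$ with $k\le1$, and with $k=1$ on $[0,1-\varepsilon]$. By (\ref{aw}), $c^*=2$. As $\varepsilon\to0$ each $M_j$ tends uniformly to its Catalan value, so $\rho_n\to2\cos(\pi/(n+2))$. Thus $\kappa_n$ in (\ref{main}) cannot be replaced by any constant smaller than $1/\cos(\pi/(n+2))$. The constants $\kappa_1$ and $\kappa_2$ are therefore optimal, and the order of $\kappa_n-1$ is optimal up to the factor $\log^2n$.

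At the other extreme is a thin reaction zone, $f=A(l+1)(l+2)u^l(1-u)$ with $l\to\infty$, for which $\int_0^1f\,du=A$. Here $M_1$ is bounded uniformly in $s$ and $l$, and by (\ref{rec}) so is each $M_j$. Moreover $M_1(1)\to A$ and $\int_0^1(1-v)k\,dv=2A/l\to0$, so that $\eta_j(1)\to0$. By (\ref{square}), $G(1,z)\to(z^2-2A)^{-1/2}$, the transform of the arcsine law on $[-\sqrt{2A},\sqrt{2A}]$. The linear speed and the bound of \cite{BN} are thus the edges of two limiting forms of the same measure.

For an example at low order take $f=u^2(1-u)$, where it is known that $c^{*2}=1/2$. We have
\[
M_1=\frac s2-\frac{s^2}3,\qquad M_2=\frac{5s^2}{12}-\frac{13s^3}{24}+\frac{8s^4}{45},
\]
and (\ref{known}) gives $3/8\le c^{*2}\le3/4$. With $t=s-13/16\le3/16$,
\[
\frac{360}s\Big(\frac{M_1}3-M_2\Big)=\frac7{256}+\frac t8+(39-64t)\,t^2\ge\frac7{256}+\frac t8+27t^2>0,
\]
so (\ref{second}) lowers the upper bound to $2/3$. At $s=5/6$ one has $2M_1=10/27$, $\eta_0=475/23328$ and $\eta_1/\eta_0=775/3192$, so (\ref{ltwo}) raises the lower bound to $0.462$. At such low order a well chosen trial function can do better. The advantage of (\ref{main}) and (\ref{alt}) is that nothing has to be guessed and the error is known beforehand.

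To summarize, the selected speed is the edge of a measure whose moments follow from $f$ by repeated integration, and the number of moments needed for a given accuracy does not depend on $f$. If $f$ is a polynomial of degree $d$ with rational coefficients, then $\rho_n$ and $\lambda_n$ are algebraic numbers, by the Tarski--Seidenberg theorem. The function $\psi$ built from the $Y$ used for (\ref{main}) is then a polynomial of degree at most $n(d-1)+1$, with $\psi'+f/\psi\le\kappa_nc^*$. So polynomial trapping curves, which are sought numerically in \cite{BG}, exist with relative error $\varepsilon$ at degree $O(d\,\varepsilon^{-1/2}\log(1/\varepsilon))$. We do not know whether the logarithm in $\kappa_n$ can be removed. Also, (\ref{crit}) consists of infinitely many inequalities. It detects nonlinear selection at finite order, but does not give a transition value in closed form.

The bounds (\ref{main}) extend to nonlinear diffusion and convection,
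\[
u_t+a(u)\,u_x=(\phi(u))_{xx}+f(u),
\]
where $a$ is continuous and $\phi'f$ satisfies the hypotheses made on $f$. This includes the porous medium case $\phi=u^m$, $m\ge1$. With $p=-\phi'(u)u_x$ the equation in (\ref{phase}) becomes $p'=c-a-\phi'f/p$, and there is again a least admissible speed $c^*$ \cite{MP,Mar}. Adding a constant to $a$ only shifts $c^*$, so we may take $a\ge0$. Put $k=\phi'f/u$ and $\beta(s)=s^{-1}\int_0^sa\,du$, and define $G=\sum m_jz^{-j-1}$ by $1/G=z-\beta-KG$. The proof of (\ref{test}) applies with $\beta+1/Y+KY$ on the left and $\psi=s(c-\beta-KY)$, and (\ref{cong}) was proved with $\beta$ present. The $m_j$ are nonnegative, so the partial sums again show that $\mu_s$ is supported in $[-c^*,c^*]$. In the Gauss rule we now have $\hat W=z-\beta-1/\hat G$, and therefore $\beta+1/Y+KY\le\beta+\gamma(z-\beta)\le\gamma z$. Hence (\ref{main}) holds with the same constants $\kappa_n$, with $\rho_n(s)$ taken to be the largest modulus of the roots of $D_n(c,s)$.

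\section{Acknowledgments}

Several ideas used here come from other fields. Equation (\ref{dyson}) has the form of the quadratic vector equation of random matrix theory, whose solutions are known to be transforms of measures \cite{HRS,AEK}; nonsymmetric versions are studied in \cite{HSX}. Read as a statement about a spectral edge, (\ref{test}) is analogous to Lehner's formula for the norm of a free operator \cite{Leh}. Hankel matrices of moments are a standard source of lower bounds on a spectral radius (see, e.g., \cite{PJ}). The iteration (\ref{lin}) is the quasilinearization of Bellman and Kalaba \cite{BK}, and Newton's method for monotone polynomial systems is analyzed in \cite{EKL}. What we believe to be new is the identification (\ref{spec}) of the front speed, the criterion (\ref{crit}), and the uniform estimates (\ref{main}), (\ref{refined}) and (\ref{alt}).

\end{document}
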